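\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Ditkin's condition and approximate amenability]{Ditkin's condition, approximate amenability and point derivations for uniform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the only approximately amenable uniform algebra on a compact space $X$ is $C(X)$. The proof rests on a result about ideals: if a closed ideal in a uniform algebra has approximate units, with no bound assumed, then it has a bounded approximate identity. It follows that Ditkin's condition at a point excludes non-trivial representing measures, and that every Ditkin uniform algebra is a strong Ditkin algebra. We then show that the absence of point derivations does not exclude such measures, even for an algebra with two generators. There is a compact set $K\subseteq\C^2$ with non-trivial polynomial hull such that $P(K)$ has no non-zero point derivations, continuous or otherwise. These results settle four problems recorded by Feinstein and Heath.
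\end{abstract}

\maketitle

\section{Introduction}

In \cite{F2001,FY}, Feinstein and Yang compared regularity conditions at a point with the absence of non-trivial Jensen measures. (Definitions are given in the next section.) A very mild condition, being a point of continuity, already excludes such measures. General representing measures are much harder to exclude: they can exist for strongly regular uniform algebras \cite{F1992}, and even for strongly regular $R(X)$ \cite{Izzo}. They are absent at $x$ exactly when the maximal ideal $M_x$ has a bounded approximate identity. The survey of Feinstein and Heath \cite{FH} leaves open whether this is forced by the next regularity condition in the hierarchy, Ditkin's condition, or, for separable algebras, by the absence of point derivations. It also asks the corresponding global question, whether approximate amenability forces a uniform algebra to be trivial. As far as we know, these problems have remained open. We solve them in this note.

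In Section 3 we show that a closed ideal in a uniform algebra which has approximate units must have a bounded approximate identity (Theorem~\ref{units}). In particular, if $x$ has a non-trivial representing measure, then it has one for which $1/f$ is integrable for some $f$ vanishing at $x$. We deduce that every Ditkin uniform algebra is a strong Ditkin algebra, and that a strongly regular uniform algebra need not be a Ditkin algebra. This decides the two implications between global regularity conditions left open in \cite[Section~3.2.2]{FH}.

In Section 4 we prove our main result, that every approximately amenable uniform algebra is trivial (Corollary~\ref{amen}). This answers \cite[Question~5.2]{FH}. The same conclusion was obtained for amenable uniform algebras by She\u{\i}nberg \cite{Sheinberg}, and for pointwise amenable ones by Dales and Ghahramani (see \cite[Section~3.1]{FH}). Our theorem contains both of these results. It does not extend to Banach function algebras, which may be approximately amenable without being amenable \cite[Section~3.1]{FH}.

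In Section 5 we turn to point derivations. For $R(X)$, a point with no non-zero point derivations is a peak point \cite[Corollary~3.3.11]{Browder}. Cole \cite{Cole} showed that such a point need not be a p-point for a non-separable uniform algebra. The separable case is raised in \cite[Section~3.1]{FH}; see \cite{DFP} for related factorization problems. Cole, Ghosh and Izzo \cite{CGI} found a non-trivial polynomial hull in $\C^3$ with no non-zero \emph{bounded} point derivations. We obtain a non-trivial hull in $\C^2$ with no non-zero point derivations at all (Theorem~\ref{hull}), and so the separable problem has a negative answer.

\section{Preliminaries}

All algebras in this note are complex, $X$ is a non-empty, compact Hausdorff space, and measures on $X$ are regular Borel measures. We write $\abs{f}_E$ for the supremum of $\abs f$ on a set $E$. A \emph{uniform algebra on $X$} is a closed subalgebra $A$ of $C(X)$ which contains the constants and separates points. It is \emph{trivial} if $A=C(X)$, and \emph{natural} if each of its characters is evaluation at a point of $X$.

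For a compact plane set $X$, $R(X)$ is the uniform closure of the rational functions with poles off $X$. For a compact set $K\subseteq\C^d$, $P(K)$ is the uniform closure on $K$ of the polynomials. The character space of $P(K)$ is the polynomial hull
\[
\widehat K=\{z\in\C^d:\abs{p(z)}\le\abs p_K\text{ for every polynomial }p\}.
\]

Let $A$ be a natural uniform algebra on $X$, and let $x\in X$. The ideal $M_x$ consists of the functions in $A$ which vanish at $x$, and $J_x$ consists of those which vanish on a neighbourhood of $x$. We say that $A$ is \emph{strongly regular at $x$} if $J_x$ is dense in $M_x$, and that $A$ satisfies \emph{Ditkin's condition at $x$} if $f\in\overline{fJ_x}$ for all $f\in M_x$. If the relevant condition holds at every point, then $A$ is \emph{strongly regular}, or a \emph{Ditkin algebra}, respectively. A \emph{strong Ditkin algebra} is a strongly regular algebra in which every $M_x$ has a bounded approximate identity.

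The ideal $M_x$ has a bounded approximate identity if and only if $x$ is a \emph{p-point}, that is, $\{x\}$ is an intersection of peak sets \cite[Theorem~4.3.5]{Dales}. When $X$ is metrizable, the p-points are the peak points. A \emph{point derivation} at $x$ is a linear functional $d$ on $A$, not assumed continuous, with $d(fg)=f(x)d(g)+g(x)d(f)$ for all $f,g\in A$. There are no non-zero point derivations at $x$ if and only if every element of $M_x$ is a finite sum of products of two elements of $M_x$ \cite[p.~64]{Browder}.

A \emph{derivation} from a Banach algebra $A$ into a Banach $A$-bimodule $E$ is a linear map $D$ such that $D(ab)=a\cdot Db+Da\cdot b$ for all $a,b\in A$. Following Ghahramani and Loy \cite{GL}, we call $A$ \emph{approximately amenable} if, for every continuous derivation $D$ into a dual Banach $A$-bimodule $E$, there is a net $(T_\alpha)$ in $E$ such that
\[
\norm{Da-(a\cdot T_\alpha-T_\alpha\cdot a)}\to0\qquad(a\in A).
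\]
The net need not be bounded. If it is allowed to depend on $a$, we obtain the weaker notion of \emph{pointwise approximate amenability}. Requiring the nets to be constant in these two definitions gives \emph{amenability} and \emph{pointwise amenability}.

Now let $I$ be any closed subalgebra of $C(X)$, not necessarily unital; the main example is a closed ideal in a uniform algebra. We say that $I$ has \emph{approximate units} if $f\in\overline{fI}$ for all $f\in I$. We write $h(I)$ for the set of common zeros of $I$ in $X$, and $\Sigma(I)$ for the set of probability measures on $X$ which annihilate $I$. The set $\Sigma(I)$ is weak-$*$ compact, and may be empty. When $I=M_x$, it is the set of \emph{representing measures} for $x$, and the point mass at $x$ is the \emph{trivial} one. Note that $\exp(u)-1\in I$ whenever $u\in I$.

The next three lemmas are classical in substance (see \cite{Browder,Gamelin}). We include proofs of the forms that we need.

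\begin{lemma}\label{separation}
Let $I$ be a closed subalgebra of $C(X)$, and let $w$ be a real-valued continuous function on $X$. Suppose that $\int w\dd\sigma>0$ for all $\sigma\in\Sigma(I)$. Then there is $u\in I$ with $\re u<w$ on $X$.
\end{lemma}

\begin{proof}
Otherwise the subspace $\re I$ of $C_\R(X)$ misses the open convex set $W=\{v\in C_\R(X):v<w\text{ on }X\}$. By the Hahn--Banach theorem, there is a real measure $\rho$ which annihilates $\re I$ and has $\int v\dd\rho<0$ for all $v\in W$. Since $W$ is stable under subtraction of non-negative functions, $\rho$ is positive. After normalization we have $\rho\in\Sigma(I)$ and $\int w\dd\rho\le0$, a contradiction.
\end{proof}

\begin{lemma}\label{bai}
Let $I$ be a closed subalgebra of $C(X)$.
\begin{enumerate}
\item[(a)] If every measure in $\Sigma(I)$ is carried by $h(I)$, then $I$ has a bounded approximate identity.
\item[(b)] If $I$ has a bounded approximate identity, then $\lambda(X\setminus h(I))=0$ for every complex measure $\lambda$ which annihilates $I$.
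\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F$ be a finite subset of the unit ball of $I$, and let $0<\varepsilon<1$. The set $E$ on which $\max_{f\in F}\abs f\ge\varepsilon$ is compact and misses $h(I)$. Choose a continuous function $w\le1$ with $w=1$ on $h(I)$ and $w=\log\varepsilon$ on $E$. Take $u$ from Lemma~\ref{separation}, and set $g=1-\exp(u)\in I$. Then $\abs g_X\le4$. By considering $E$ and $X\setminus E$ separately, we see that $\abs{f-fg}_X\le3\varepsilon$ for all $f\in F$.

(b) A bounded approximate identity $(g_\alpha)$ vanishes on $h(I)$, and tends to $1$ uniformly on compact subsets of $X\setminus h(I)$. Since $\lambda$ is regular, it follows that $0=\int g_\alpha\dd\lambda\to\lambda(X\setminus h(I))$.
\end{proof}

\begin{lemma}\label{ideal}
Every non-trivial uniform algebra has a closed ideal with no bounded approximate identity.
\end{lemma}

\begin{proof}
We use Bishop's method of Cauchy transforms. Let $A\neq C(X)$. By the Stone--Weierstrass theorem, there are $g\in A$ and a measure $\mu$ annihilating $A$ such that $\int\bar g\dd\mu\ne0$. The image of $\mu$ under $g$ is then a non-zero, compactly supported measure on $\C$. The Cauchy transform of such a measure converges absolutely almost everywhere, and does not vanish almost everywhere \cite[Section~II.8]{Gamelin}. Thus there is $a\in\C$ with
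\[
\int\frac{{\rm d}\abs\mu}{\abs{g-a}}<\infty\qquad\text{and}\qquad\int\frac{{\rm d}\mu}{g-a}\ne0.
\]
Let $I$ be the closure of $(g-a)A$. Then $\abs\mu(h(I))=0$, and the measure $\lambda=(g-a)^{-1}\mu$ annihilates $I$ and has $\lambda(X\setminus h(I))\ne0$. Now apply Lemma~\ref{bai}(b).
\end{proof}

\section{Approximate units and representing measures}

Throughout this section, $I$ is a closed subalgebra of $C(X)$. Suppose that $I$ has no bounded approximate identity. We look for $\sigma\in\Sigma(I)$ and $f\in I$ such that $1/f$ is $\sigma$-integrable. We do not fix the measure in advance. At each step we choose a measure which is extremal for a suitable weight, and duality then supplies a function in $I$ which is large, for that measure, where the earlier functions were small.

When $\Sigma(I)\neq\emptyset$, for a continuous function $G\ge0$ on $X$ and $\delta>0$ we set
\[
c(G,\delta)=\min_{\sigma\in\Sigma(I)}\int\frac{{\rm d}\sigma}{\max\{G,\delta\}}\,.
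\]
The minimum is attained, by compactness.

\begin{lemma}\label{step}
Suppose that $\Sigma(I)\ne\emptyset$, that $0<\delta\le1$, and that $c(G,\delta)<1/2$. Then there is $v\in I$ such that $\abs v_X\le40\delta$ and
\[
c\bigl(\max\{G,\abs v\},\,\delta/2\bigr)<1/2.
\]
\end{lemma}

\begin{proof}
Set $w=1/\max\{G,\delta\}$ and $c=c(G,\delta)$, and take $\sigma\in\Sigma(I)$ with $\int w\dd\sigma=c$. Choose $\eta\in(0,1)$ with $c+8\eta/\delta<1/2$. By Lemma~\ref{separation}, there is $u\in I$ such that the function
\[
k=w-c+\eta-\re u
\]
is positive on $X$. Since $\int k\dd\sigma=\eta$, the set $N=\{x\in X:k(x)>1/4\}$ has $\sigma(N)\le4\eta$. Set
\[
v=4\delta\,(\exp(\delta u)-1)\in I.
\]
We have $\delta\re u<\delta w+\delta\eta\le2$, and so $\abs v_X\le4\delta({\rm e}^2+1)\le40\delta$.

Let $x\in X\setminus N$ with $G(x)<\delta$. Then $w(x)=1/\delta$, and so
\[
\re u(x)\ge\frac1\delta-c-\frac14\ge\frac1\delta-\frac34\ge\frac1{4\delta}\,.
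\]
Hence $\abs{v(x)}\ge4\delta({\rm e}^{1/4}-1)\ge\delta$. This shows that $\max\{G,\abs v\}\ge\max\{G,\delta\}$ on $X\setminus N$. Therefore
\[
\int\frac{{\rm d}\sigma}{\max\{G,\abs v,\delta/2\}}\le\int_{X\setminus N}w\dd\sigma+\frac2\delta\,\sigma(N)\le c+\frac{8\eta}\delta<\frac12\,,
\]
as required.
\end{proof}

\begin{theorem}\label{key}
Let $I$ be a closed subalgebra of $C(X)$ with no bounded approximate identity. Then there is $\sigma\in\Sigma(I)$ such that the functions $f\in I$ with
\[
\int\frac{{\rm d}\sigma}{\abs f}<\infty
\]
form a dense subset of $I$.
\end{theorem}

\begin{proof}
By Lemma~\ref{bai}(a), some measure in $\Sigma(I)$ is not carried by $h(I)$. Restricting it to $X\setminus h(I)$ and normalizing, we obtain $\tau\in\Sigma(I)$ with $\tau(h(I))=0$. Choose a compact set $E\subseteq X\setminus h(I)$ with $\tau(E)>7/8$. By compactness, there are $u_1,\dots,u_m\in I$ such that $G_0=\max_{j\le m}\abs{u_j}$ is at least $8$ on $E$. Integrating against $\tau$ gives $c(G_0,1)\le1/8+1/8<1/2$.

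Repeated use of Lemma~\ref{step} now gives $u_{m+1},u_{m+2},\ldots\in I$ such that, with $G_n=\max_{j\le m+n}\abs{u_j}$, we have
\[
\abs{u_{m+n+1}}_X\le40\cdot2^{-n}\quad\text{and}\quad c(G_n,2^{-n})<1/2\qquad(n\ge0).
\]
In particular $\sum_j\abs{u_j}_X<\infty$. The function $G=\sup_j\abs{u_j}$ is therefore continuous, and the supremum is attained at each point.

Let $\sigma_n\in\Sigma(I)$ attain $c(G_n,2^{-n})$. For $n\ge l$ we have $\max\{G,2^{-l}\}\ge\max\{G_n,2^{-n}\}$, and so
\[
\int\frac{{\rm d}\sigma_n}{\max\{G,2^{-l}\}}\le\frac12\,.
\]
Let $\sigma\in\Sigma(I)$ be a weak-$*$ cluster point of $(\sigma_n)$. Then $\sigma$ satisfies the same inequality for every $l$. By monotone convergence,
\begin{equation}\label{vector}
\int\frac{{\rm d}\sigma}G\le\frac12\,.
\end{equation}

It remains to replace the sequence $(u_j)$ by a single function. Let $f_0\in I$ and $\varepsilon>0$. Let $t=(t_j)$ be a sequence of independent random variables, each uniformly distributed on the closed unit disc, and set
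\[
f_t=f_0+\varepsilon\sum_{j=1}^\infty t_ju_j\in I.
\]
For every $b\in\C$, the mean value of $1/\abs{\zeta-b}$ over $\abs\zeta\le1$ is at most $2$. Given $x$ with $G(x)>0$, choose $j$ with $\abs{u_j(x)}=G(x)$, and integrate first with respect to $t_j$. This gives
\[
\mathbb E\,\frac1{\abs{f_t(x)}}\le\frac2{\varepsilon G(x)}\,.
\]
By \eqref{vector} and Tonelli's theorem, $\mathbb E\int\abs{f_t}^{-1}\dd\sigma\le1/\varepsilon$. Thus $1/f_t$ is $\sigma$-integrable for almost every $t$. Since $\abs{f_t-f_0}_X\le\varepsilon\sum_j\abs{u_j}_X$, the result follows.
\end{proof}

\begin{theorem}\label{units}
A closed subalgebra $I$ of $C(X)$ has approximate units if and only if it has a bounded approximate identity.
\end{theorem}

\begin{proof}
One implication is immediate. Suppose that $I$ has no bounded approximate identity. By Theorem~\ref{key}, there are $\sigma\in\Sigma(I)$ and $f\in I$ with $\kappa=\int\abs f^{-1}\dd\sigma<\infty$. For every $g\in I$ we have
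\[
1=\int(1-g)\dd\sigma\le\int\frac{\abs{f-fg}}{\abs f}\dd\sigma\le\kappa\,\abs{f-fg}_X.
\]
Thus $f\notin\overline{fI}$.
\end{proof}

We now apply this to maximal ideals. The first corollary does for representing measures what \cite[Lemma~2.1]{FY} does for Jensen measures.

\begin{corollary}\label{ditkin}
Let $A$ be a natural uniform algebra on $X$, and let $x\in X$. Then $A$ satisfies Ditkin's condition at $x$ if and only if $A$ is strongly regular at $x$ and $x$ is a p-point. In this case $x$ has no non-trivial representing measures. In particular, every Ditkin uniform algebra is a strong Ditkin algebra.
\end{corollary}

\begin{proof}
Ditkin's condition at $x$ implies that $J_x$ is dense in $M_x$, and that $M_x$ has approximate units. By Theorem~\ref{units}, $M_x$ has a bounded approximate identity, and so $x$ is a p-point. By Lemma~\ref{bai}(b), every representing measure for $x$ is trivial. Conversely, suppose that $J_x$ is dense in $M_x$ and that $x$ is a p-point. Then $f\in\overline{fM_x}=\overline{fJ_x}$ for all $f\in M_x$.
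\end{proof}

\begin{corollary}
Let $X$ be a compact plane set. If $R(X)$ satisfies Ditkin's condition at almost every point of $X$, with respect to area, then $R(X)=C(X)$. Moreover, there is a compact plane set $X$ such that $R(X)$ is strongly regular but is not a Ditkin algebra.
\end{corollary}

\begin{proof}
Bishop's theorem \cite[Theorem~3.3.3]{Browder} states that $R(X)=C(X)$ whenever almost every point of $X$ is a peak point. The first assertion therefore follows from Corollary~\ref{ditkin}. For the second, take the set of Izzo \cite[Theorem~1.1]{Izzo}, for which $R(X)$ is non-trivial and strongly regular.
\end{proof}

\section{Approximately amenable uniform algebras}

The proof of She\u{\i}nberg's theorem (see \cite[Theorem~5.6.2]{Dales}) uses amenability to obtain a projection, from an $L^2$-space onto the closure of the algebra, which commutes with the algebra. We use the same derivation. The new point is that Theorem~\ref{key} provides a measure and a single function with which no such projection can even nearly commute, however large its norm.

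\begin{theorem}\label{main}
Let $A$ be a non-trivial uniform algebra on $X$. Then there are a dual Banach $A$-bimodule $E$, a continuous derivation $D:A\to E$ and a function $f\in A$ such that
\[
\inf_{T\in E}\norm{Df-(f\cdot T-T\cdot f)}>0.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{ideal} and Theorem~\ref{key}, there are a closed ideal $I$ in $A$, a measure $\sigma\in\Sigma(I)$ and a function $f\in I$ such that
\[
\kappa=\int\frac{{\rm d}\sigma}{\abs f}<\infty.
\]
Set $\nu=\abs f\sigma$ and $L=L^2(\nu)$. The measures $\nu$ and $\sigma$ have the same null sets. The function $\xi=1/f$ is in $L$, with $\norm\xi=\kappa^{1/2}$. The linear functional
\[
\Lambda(g)=\int g\dd\sigma=\int\frac g{\abs f}\dd\nu\qquad(g\in L)
\]
is bounded, with $\norm\Lambda=\kappa^{1/2}$ and $\Lambda(1)=1$. Let $H$ be the closure of $A$ in $L$. Since $fA\subseteq I$, the functional $\Lambda$ vanishes on $fA$, and hence on $fH$.

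We regard the elements of $A$ as multiplication operators on $L$. These operators leave $H$ invariant. With the actions given by composition, the space $\mathcal B(L)$ of bounded operators is the dual of the Banach $A$-bimodule of trace-class operators. The set
\[
E=\{T\in\mathcal B(L):T(L)\subseteq H,\ T(H)=\{0\}\}
\]
is a weak-$*$ closed sub-bimodule, and so it is also a dual Banach $A$-bimodule. Let $\Pi$ be the orthogonal projection onto $H$, and set
\[
Da=a\Pi-\Pi a\qquad(a\in A).
\]
Each $Da$ has range in $H$ and vanishes on $H$. Thus $D$ is a continuous derivation from $A$ into $E$.

Let $T\in E$, and set $Q=\Pi-T$. Then $Q(L)\subseteq H$ and $Q1=1$, while
\[
Df-(fT-Tf)=fQ-Qf.
\]
Since $f\xi=1$ and $Q\xi\in H$, we have
\begin{equation}\label{pairing}
\Lambda\bigl((Qf-fQ)\xi\bigr)=\Lambda(Q1)-\Lambda(fQ\xi)=\Lambda(Q1).
\end{equation}
The right-hand side is equal to $1$. Hence $\norm{fQ-Qf}\ge1/\kappa$, and this bound does not depend on $T$.
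\end{proof}

The same calculation deals with another weakening of amenability. Let $\pi:A\mathbin{\widehat\otimes}A\to A$ be the product map on the projective tensor product. Following Ghahramani and Zhang \cite{GZ}, $A$ is \emph{pseudo-amenable} if there is a net $(m_\alpha)$ in $A\mathbin{\widehat\otimes}A$, possibly unbounded, such that $a\cdot m_\alpha-m_\alpha\cdot a\to0$ and $\pi(m_\alpha)a\to a$ for all $a\in A$.

\begin{corollary}\label{amen}
For a uniform algebra $A$ on $X$, the following are equivalent:
\begin{enumerate}
\item[(a)] $A=C(X)$;
\item[(b)] $A$ is approximately amenable;
\item[(c)] $A$ is pointwise approximately amenable;
\item[(d)] $A$ is pseudo-amenable.
\end{enumerate}
\end{corollary}

\begin{proof}
The algebra $C(X)$ is amenable \cite[Theorem~5.6.2]{Dales}, and so (a) implies the other conditions. Clearly (b) implies (c), and (c) implies (a) by Theorem~\ref{main}.

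Now suppose that $A$ is non-trivial, and keep the notation of the last proof. The formula $Q_{a\otimes b}=a\Pi b$ defines a linear contraction $m\mapsto Q_m$ from $A\mathbin{\widehat\otimes}A$ into $\mathcal B(L)$. We have $Q_m(L)\subseteq H$, $Q_m1=\pi(m)$ and $fQ_m-Q_mf=Q_{f\cdot m-m\cdot f}$. Thus \eqref{pairing} applies to $Q_m$, and gives
\[
\Bigl|\int\pi(m)\dd\sigma\Bigr|\le\kappa\,\norm{f\cdot m-m\cdot f}\qquad(m\in A\mathbin{\widehat\otimes}A).
\]
For a net as in (d), the left-hand side would tend to $1$ and the right-hand side to $0$. So (d) fails.
\end{proof}

\section{A polynomial hull with no point derivations}

If $M_x$ has a bounded approximate identity then, by Cohen's factorization theorem, there are no non-zero point derivations at $x$. In this section we show that the converse fails for separable uniform algebras.

Cole's method \cite{Cole} removes all point derivations by giving every function a square root. This takes uncountably many extensions. Countably many give only a dense set of squares, which is the usual way of removing the bounded point derivations. We show that, for a finitely generated algebra, a dense set of squares removes the unbounded ones as well.

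\begin{theorem}\label{products}
Let $K\subseteq\C^d$ be compact, let $x\in\widehat K$, and let $M$ be the corresponding maximal ideal of $P(K)$. Suppose that $\{s^2:s\in M\}$ is dense in $M$. Then every element of $M$ is a sum of $2d+2$ products of two elements of $M$.
\end{theorem}

For the proof we may suppose that $x=0$. Set $n=d+1$. For $n$-tuples of functions we write $G\cdot H=\sum_{i=1}^nG_iH_i$. We give $M^n\times M^n$ the maximum norm, and consider the continuous map
\[
q:M^n\times M^n\to M,\qquad q(G,H)=G\cdot H.
\]
Its range contains the squares of elements of $M$, and so is dense. Call a point $\omega\in M^n\times M^n$ \emph{good} if, for each $\varepsilon>0$, there is $\delta(\omega,\varepsilon)\in(0,\varepsilon]$ such that
\[
\{g\in M:\abs{g-q(\omega)}_K<\delta(\omega,\varepsilon)\}\subseteq\overline{\{q(\omega'):\norm{\omega'-\omega}<\varepsilon\}}.
\]

\begin{lemma}\label{good}
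Under the hypotheses of Theorem~\ref{products}, the good points are dense in $M^n\times M^n$.
\end{lemma}

\begin{proof}
The pairs $(G,H)$ of polynomial maps from $\C^d$ to $\C^n$ which vanish at $0$ are dense. We start with such a pair, and put it in general position.

Let $T$ range over the $n\times d$ complex matrices. For $z\ne0$ the map $T\mapsto Tz$ is onto $\C^n$. Hence
\[
\{(z,T):z\ne0,\ G(z)+Tz=0\}
\]
is a complex manifold of dimension $d+nd-n=nd-1$, and its projection to the space of matrices has measure zero. By adding an arbitrarily small linear map to $G$, we may therefore suppose that $0$ is the only zero of $G$ in $\C^d$, and also that the Jacobian matrix $G'(0)$ has rank $d$. The polynomial $T\mapsto\det(T^{t}G'(0))$ is then not identically zero. So, after adding an arbitrarily small linear map to $H$, we may suppose that $\det(H'(0)^{t}G'(0))\ne0$. We show that $(G,H)$ is now good.

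Write $G=\sum_{j=1}^dz_jG^{(j)}$ and $H=\sum_{j=1}^dz_jH^{(j)}$, where the $G^{(j)}$ and $H^{(j)}$ are $n$-tuples of polynomials. Their values at $0$ are the columns of $G'(0)$ and $H'(0)$. Define $n$-tuples of polynomials $a$ and $b$ by
\[
a\cdot y=\det(y,H^{(1)},\dots,H^{(d)}),\quad b\cdot y=\det(y,G^{(1)},\dots,G^{(d)})\qquad(y\in\C^n).
\]
Then $a\cdot H=0$ and $b\cdot G=0$. By the Cauchy--Binet formula, $a\cdot b=\det(H^{(i)}\cdot G^{(j)})_{i,j}$, which is non-zero at $0$. Thus $G_1,\dots,G_n$ and $a\cdot b$ have no common zero in $\C^d$. By the Nullstellensatz, there are an $n$-tuple of polynomials $\beta$ and a polynomial $\gamma$ with
\[
G\cdot\beta+\gamma\,(a\cdot b)=1.
\]

Let $s\in M$ be small enough that $k=(1+s\,(a\cdot\beta))^{-1}$ exists in $P(K)$. Define $U,V\in M^n$ by
\[
U=sa,\qquad V=k\,(s^2\beta+s\gamma b).
\]
Then $U\cdot H=0$, $G\cdot V=ks^2\,(G\cdot\beta)$, and $U\cdot V=ks^2\bigl(s\,(a\cdot\beta)+\gamma\,(a\cdot b)\bigr)$. Adding these, we obtain
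\[
q(G+U,H+V)=q(G,H)+s^2.
\]
Given $\varepsilon>0$, there is $r>0$ such that $U$ and $V$ are defined and have norm less than $\varepsilon$ whenever $\abs s_K<r$. Since $\abs{s^2}_K=\abs s_K^2$, every element of $M$ of norm less than $r^2$ is a limit of squares $s^2$ with $s\in M$ and $\abs s_K<r$. Hence $(G,H)$ is good.
\end{proof}

We have no lower bound for $\delta(\omega,\varepsilon)$ as $\omega$ varies, so the iteration used for the open mapping theorem does not apply directly. Instead we run two iterations, each of which corrects the error left by the other. This is a form of the familiar fact that a Banach space is the sum of any two of its residual subsets.

\begin{proof}[Proof of Theorem~\ref{products}]
Let $f\in M$. We choose good points $\omega_0,\omega_1,\dots$ such that, for all $j\ge1$,
\begin{equation}\label{alternate}
\abs{f-q(\omega_{j-1})-q(\omega_j)}_K<\delta(\omega_{j-1},2^{-j})
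\end{equation}
and $\norm{\omega_{j+1}-\omega_{j-1}}<2^{-j}$.

Let $\omega_0$ be any good point. Since $q$ is continuous and has dense range, Lemma~\ref{good} gives a good point $\omega_1$ satisfying \eqref{alternate} for $j=1$. Suppose that \eqref{alternate} holds for some $j$. Then $f-q(\omega_j)$ is in the closure of the image under $q$ of the open ball with centre $\omega_{j-1}$ and radius $2^{-j}$. The good points are dense in this ball. We may therefore choose one of them, $\omega_{j+1}$, with
\[
\abs{f-q(\omega_j)-q(\omega_{j+1})}_K<\delta(\omega_j,2^{-j-1}).
\]
This completes the induction.

The sequences $(\omega_{2j})$ and $(\omega_{2j+1})$ are Cauchy, with limits $\omega$ and $\omega'$, say. By \eqref{alternate}, $f=q(\omega)+q(\omega')$, which is a sum of $2n$ products.
\end{proof}

We need a set to which this applies. The construction below adjoins square roots, as in \cite{Cole,CGI}, along a sequence of algebraic curves, in the manner of Wermer \cite{Wermer}. We claim no novelty for the method.

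\begin{lemma}\label{set}
There is a compact subset $K$ of the unit sphere $S$ of $\C^2$ such that $\widehat K\ne K$ and the squares are dense in $P(K)$.
\end{lemma}

\begin{proof}
Let $(b_j)$ list the polynomials on $\C^2$ whose coefficients have rational real and imaginary parts, each occurring infinitely often. We choose non-zero polynomials $p_j$, points $x_j$ with $\abs{x_j}<1/2$ and $p_j(x_j)=0$, and numbers $r_j>0$. Start with $p_1=z_1$, $x_1=0$ and $r_1=1$. Given $p_j$, $x_j$ and $r_j$, set
\[
p_{j+1}=p_j^2-\varepsilon_j^2b_j.
\]
Here $\varepsilon_j>0$ is so small that $\varepsilon_j^2\abs{b_j}_S\le r_j^2/2$, that $p_{j+1}$ is not the zero polynomial, and that $p_{j+1}$ has a zero $x_{j+1}$ with $\abs{x_{j+1}}<1/2$. The last condition can be met by Rouch\'e's theorem, applied on a complex line through $x_j$ on which $p_j$ is not identically zero. Set $r_{j+1}=\min\{r_j^2/2,\ \varepsilon_j^2/j\}$.

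Let $K_j=\{z\in S:\abs{p_j(z)}\le r_j\}$. On $K_{j+1}$ we have
\[
\abs{p_j}^2\le r_{j+1}+\varepsilon_j^2\abs{b_j}_S\le r_j^2\qquad\text{and}\qquad\abs{(p_j/\varepsilon_j)^2-b_j}\le1/j.
\]
In particular $K_{j+1}\subseteq K_j$. The zero set of $p_j$ is an algebraic curve through $x_j$. By the maximum principle on this curve, $K_j$ is non-empty and $x_j\in\widehat{K_j}$.

Set $K=\bigcap_jK_j$. The second inequality above shows that the squares are dense in $P(K)$. Let $x$ be a cluster point of $(x_j)$. For every polynomial $g$ we have $\abs{g(x_j)}\le\abs g_{K_j}$ and $\abs g_{K_j}\to\abs g_K$. Thus $x\in\widehat K$. Since $\abs x\le1/2$, we have $x\notin K$.
\end{proof}

\begin{theorem}\label{hull}
There is a compact set $K\subseteq\C^2$ with $\widehat K\ne K$ such that $P(K)$ has no non-zero point derivations, continuous or otherwise, at any point of $\widehat K$. In particular, a point of the character space of a separable uniform algebra which admits no non-zero point derivation need not be a peak point.
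\end{theorem}

\begin{proof}
Take $K$ from Lemma~\ref{set}, and regard $P(K)$ as a natural uniform algebra on $\widehat K$. Let $x\in\widehat K$ and $f\in M_x$, and choose $g_j\in P(K)$ with $g_j^2\to f$. Then $(g_j)$ is bounded and $g_j(x)\to0$, and so $(g_j-g_j(x))^2\to f$. Thus Theorem~\ref{products} applies, and every element of $M_x$ is a sum of six products of two elements of $M_x$. Hence there are no non-zero point derivations at $x$. Finally, every function in $P(K)$ attains its maximum modulus on $K$, and so no point of $\widehat K\setminus K$ is a peak point.
\end{proof}

The dimension here is the least possible. For a compact plane set $K$, the set $\widehat K\setminus K$ is open, and $f\mapsto f'(x)$ is a non-zero point derivation on $P(K)$ at each of its points $x$. We also note that, for $x\in\widehat K\setminus K$ in Theorem~\ref{hull}, the ideal $M_x$ does not have approximate units, by Theorem~\ref{units}.

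Our argument cannot avoid sums of products, and we close with the question that this leaves.

\begin{question}
Are there a compact set $K\subseteq\C^d$ and a point $x\in\widehat K\setminus K$ such that every function in $P(K)$ which vanishes at $x$ is the product of two such functions?
\end{question}

\end{document}
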